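\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb,enumitem,hyperref}
\setlist{nosep}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\prev}{\mathrm{prev}}
\newcommand{\Clear}{\mathsf{Clear}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Serve}{\mathsf{Serve}}

\title{The price of weight balance in binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iacono and Pareek recently gave an online binary search tree that is a $BB[\frac1{729}]$-tree at all times, is a $BB[\frac1{20}]$-tree between searches, and is competitive with the best offline $BB[\alpha]$-tree for every constant $\alpha$. We raise these two balance parameters to $\frac14$ and $\frac13$. The second is best possible, and the first cannot be raised to $0.3177$. We also determine the offline optimum up to absolute constants for every $\alpha\le\frac14$, constant or not: it is the unrestricted optimum plus an explicit term divided by $\log\frac1\alpha$. Finally, we give an online tree that keeps the same balance $\alpha$ after every rotation and is $O(\log\log\frac1\alpha)$-competitive. The previous analysis gives $O(\frac1\alpha\log^2\frac1\alpha)$. A ratio independent of $\alpha$ is achievable if and only if some unrestricted online binary search tree is dynamically optimal.
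\end{abstract}

\section{Introduction}

The dynamic optimality problem~\cite{ST85} asks for an online binary search tree (BST) whose cost is within a constant factor of the best offline BST. The best known ratio on $n$ keys is $O(\log\log n)$~\cite{DHIP07}. Iacono and Pareek~\cite{IP26} posed the same question for trees that must remain weight-balanced. They showed that their \emph{PopTree} is $O(1)$-competitive with the best offline $BB[\alpha]$-tree for each fixed $\alpha$.

Their theorem leaves two questions. The PopTree is only guaranteed to be a $BB[\frac1{729}]$-tree, so for larger $\alpha$ it is held to a weaker invariant than its competitor. Can an online tree obey the same invariant? Also, the ratio given by their proof is $O(\frac1\alpha\log^2\frac1\alpha)$. What is the true dependence on $\alpha$? This paper addresses both.

\paragraph{The $BB[\alpha]$-tree.}
The keys are $[n]=\{1,\dots,n\}$, and $N\coloneqq n+1$. Every subtree, including an empty one, holds the keys of an open interval $(a,b)\subseteq(0,N)$ with integer endpoints. Its \emph{weight} is $b-a$, and $w(y)$ is the weight of the subtree rooted at $y$. In a \emph{$BB[\alpha]$-tree}~\cite{NR73}, both child subtrees of every node $y$ weigh at least $\alpha w(y)$. For $\alpha>\frac13$ only perfect trees qualify~\cite{NR73}. For $\alpha\le\frac1N$ every BST does.

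\paragraph{The model.}
We use the model of~\cite{IP26}. An algorithm chooses an initial tree and serves searches $X=\langle x_1,\dots,x_m\rangle$ with one pointer. Search $i$ starts by placing the pointer at the root and must bring it to $x_i$. The placement, a move along an edge, and a rotation of the current node with its parent each cost one. Other computation is free.

A \emph{$BB[\alpha]$-algorithm} has a $BB[\alpha]$-tree at all times. A \emph{relaxed} one needs to have such a tree only initially and after each search. We write $\OPT_\alpha(X)$ for the least cost of a $BB[\alpha]$-algorithm on $X$, so $\OPT_0(X)$ is the unrestricted optimum. An algorithm is \emph{$c$-competitive} in its class if its cost is always at most $c$ times the sum of $n$ and the optimum of that class. Logarithms are binary unless a base is shown, and \emph{all hidden constants are absolute}.

A \emph{top set} of a tree is a set of nodes closed under taking ancestors. We use two standard facts.
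\begin{enumerate}[label=(F\arabic*)]
\item The nodes touched by one or more consecutive searches form a top set both before and after those searches. The subtrees hanging from this set do not change.
\item If $Q$ is a top set of two BSTs with the same hanging subtrees, then one can be turned into the other with $O(|Q|)$ operations that rotate only edges within $Q$. (Pass through the right chain on $Q$~\cite{CW82}.)
\end{enumerate}

\paragraph{The optimal running time.}
Let $\prev_i$ be the time of the last search for $x_i$ before time $i$, or $0$ if there is none. Let $\rho_i$ be the distance from $x_i$ to the set $\{0,N\}\cup\{x_t\mid \prev_i<t<i\}$, and put
\[
D(X)\coloneqq\sum_{i=1}^m\log\frac N{\rho_i}.
\]
Up to constant factors, this is the formula of Iacono and Pareek, extended to include first searches. We prove that for all $0<\alpha\le\frac14$ and $m\ge n$,
\begin{equation}\label{e:opt}
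\OPT_\alpha(X)=\Theta\left(\OPT_0(X)+\frac{D(X)}{\log(1/\alpha)}\right).
\end{equation}
Thus the price of weight balance is additive, and it is explicit even though no formula for $\OPT_0$ is known.

\paragraph{Lower bound.}
We sharpen the marking argument of~\cite{IP26} to obtain the right dependence on $\alpha$ (Theorem~\ref{t:lb}). We bound the movement of levels over a whole search, so the result also holds for relaxed algorithms.

\paragraph{Upper bound.}
Our first structure, the \emph{RulerTree}, is online and has cost $O(D(X)+n)$. It is a $BB[\frac14]$-tree at all times and a $BB[\frac13]$-tree between searches (Theorem~\ref{t:ruler}). It is built on a skip list whose gaps are almost equal but follow a fixed pattern of period four. The pattern is what lets us reach $\frac14$ and $\frac13$ exactly.

Our second structure, the \emph{SlotTree}, handles small $\alpha$. It runs copies of any unrestricted BST algorithm, each on fewer than $1/\alpha$ keys, inside the same skip list, and it inherits that algorithm's competitive ratio. Together the two structures give our main result, Theorem~\ref{t:main}.

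\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcc}
 & \cite{IP26} & This paper\\\hline
Balance at all times & $1/729$ & $1/4$\\
Balance between searches & $1/20$ & $1/3$\\
Ratio to $\OPT_\alpha$ & $O(\frac1\alpha\log^2\frac1\alpha)$ & $O(\log\log\frac1\alpha)$\\
Sequence length needed & $\Omega(n\log n)$ & $\Omega(n)$
\end{tabular}
\end{center}

A better analysis of the PopTree could not give the new ratio. On repeated scans of $[n]$, every $\rho_i$ is $1$ and $\OPT_0=O(m)$~\cite{Tar85}. For $n\ge1/\alpha$, equation~\eqref{e:opt} then shows that every $BB[\frac1{729}]$-algorithm costs $\Omega(\log\frac1\alpha)\cdot\OPT_\alpha$. Our hidden constants are very large, and we make no claim of practicality.

\paragraph{Limits on the balance parameter.}
Let $\alpha^*=0.3176\ldots$ be the real solution of $(1-\alpha)^3=\alpha$. For $\alpha^*<\alpha\le\frac13$ we show that dynamic optimality fails: every online $BB[\alpha]$-algorithm has ratio $\Omega(\log n)$. If the online algorithm must accept an arbitrary balanced initial tree, the threshold is exactly $\frac14$. If it chooses its initial tree, the range $(\frac14,\alpha^*]$ remains open.

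\subsection{Related work}

\paragraph{Weight-balanced trees.}
These trees are due to Nievergelt and Reingold~\cite{NR73}, and Blum and Mehlhorn~\cite{BM80} analyzed their updates. There, rotations repair an invariant that an update has broken. Here, each rotation must preserve it. Giraudo~\cite{Gir11} studied such rotations for height-balanced trees.

\paragraph{Dynamic optimality for binary search trees.}
Tango trees cost $O((\OPT_0(X)+n)(1+\log\log n))$ on $n\ge2$ keys~\cite{DHIP07}. Recent preprints obtain the same ratio for Greedy~\cite{Lew26} and nearly the same for splay trees~\cite{CHH26}. None of these maintains weight balance. Our analysis of the SlotTree uses the geometric view of Demaine et al.~\cite{DHIKP09} and adapts the decomposition theorem of Chalermsook, Chuzhoy and Saranurak~\cite{CCS20}.

\paragraph{Dynamically optimal balanced structures.}
Bose, Dou\"ieb and Langerman~\cite{BDL08} obtained dynamic optimality for classes of skip lists and B-trees by promoting each searched key to the top. The PopTree~\cite{IP26}, which is the closest work to ours, controls distances in key space and demotes the keys near the searched one. Our skip list takes both ideas from these papers.

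\paragraph{Organization of the paper.}
Sections~\ref{s:lower} and~\ref{s:upper} prove the lower and upper bounds. Section~\ref{s:limits} treats $\alpha>\frac14$.

\section{Lower Bound}\label{s:lower}

Fix $0<\alpha\le\frac12$ and an execution of $X$ by a relaxed $BB[\alpha]$-algorithm. Let $T_0$ be the initial tree and $T_i$ the tree after search $i$. Let $\tau_i$ be the number of nodes touched by search $i$. Then $\tau\coloneqq\sum_i\tau_i$ is at least $m$ and at most the total cost.

\subsection{Levels}

The \emph{level} of a subtree of weight $w$, and of its root, is the real number $\log_{1/\alpha}(N/w)$. Write $\ell_i(y)$ for the level of $y$ in $T_i$. The root has level $0$. Each step to a child subtree, empty or not, raises the level by an amount in $(0,1]$. By (F1),
\begin{equation}\label{e:touch}
\ell_{i-1}(x_i)\le\tau_i-1\qquad\text{and}\qquad\ell_i(x_i)\le\tau_i-1 .
\end{equation}

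\begin{lemma}\label{l:close}\textbf{Close keys.}
Let $\gamma_k\coloneqq N\alpha^{k+1}$. In a $BB[\alpha]$-tree, a key within distance $\gamma_k$ of $0$ or $N$ has level at least $k$. Of two distinct keys within distance $\gamma_k$, at least one has level at least $k$.
\end{lemma}
\begin{proof}
Suppose $|y-z|\le\gamma_k$ and $z$ is outside the interval of $y$'s subtree. The child subtree of $y$ on the side of $z$ weighs at most $\gamma_k$, so $w(y)\le N\alpha^k$. This applies when $z\in\{0,N\}$. For two keys, take $y$ to be one that is not an ancestor of the other.
\end{proof}

\begin{lemma}\label{l:move}\textbf{Total movement of levels.}
For every $i$, $\sum_y|\ell_i(y)-\ell_{i-1}(y)|\le4\tau_i$.
\end{lemma}
\begin{proof}
Only touched nodes change weight. For a touched node $y$, let $g(y)$ be the level of the hanging subtree, possibly empty, that immediately follows $y$ in key order. It is the same in $T_{i-1}$ and $T_i$. In either tree, the path from $y$ to this subtree takes one right edge and then only left edges. These paths are edge-disjoint, and they use only the $2\tau_i$ child edges of touched nodes. Hence $\sum_y|g(y)-\ell_t(y)|\le2\tau_i$ for $t\in\{i-1,i\}$, summing over touched $y$. Now apply the triangle inequality.
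\end{proof}

\subsection{Marking scheme}

A \emph{mark} is a pair $(i,k)$ such that $k\ge1$ is an integer and $\rho_i\le\gamma_k$. The three types below follow~\cite{IP26}.

\begin{lemma}\label{l:marks}\textbf{Counting marks.}
There are at most $7\tau$ marks.
\end{lemma}
\begin{proof}
\emph{Type 1: $\ell_{i-1}(x_i)\ge k-1$.} Then $k\le\tau_i$ by~\eqref{e:touch}, so there are at most $\tau$ such marks.

For any other mark, Lemma~\ref{l:close} shows that $x_i$ is farther than $\gamma_k$ from $0$ and $N$. So there is a time $q$ with $\prev_i<q<i$ and $0<|x_q-x_i|\le\gamma_k$. Take the last such $q$.

\emph{Type 2: $\ell_q(x_q)\ge k$.} Then $k<\tau_q$ by~\eqref{e:touch}. Suppose that marks $(i,k)$ and $(i',k)$ with $i<i'$ have the same $q$, and that $x_i$ and $x_{i'}$ lie on the same side of $x_q$. Then $|x_i-x_{i'}|\le\gamma_k$ and $\prev_{i'}<q<i<i'$, contradicting the choice of $q$ for $i'$. So each pair $(q,k)$ arises at most twice, and there are at most $2\tau$ such marks.

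\emph{Type 3: all remaining marks.} Lemma~\ref{l:close} gives $\ell_q(x_i)\ge k$, whereas $\ell_{i-1}(x_i)<k-1$. So the level of $x_i$ crosses the whole interval $[k-1,k]$ during the searches strictly between $\prev_i$ and $i$. For fixed $i$, the number of such $k$ is therefore at most
\[
\sum_{\prev_i<t<i}|\ell_t(x_i)-\ell_{t-1}(x_i)| .
\]
Each combination of a time and a key occurs in this sum for at most one $i$. By Lemma~\ref{l:move}, there are at most $4\tau$ such marks.
\end{proof}

\begin{theorem}\label{t:lb}\textbf{Lower bound.}
Every relaxed $BB[\alpha]$-algorithm has cost at least
\[
\max\left(\OPT_0(X),\ \frac{D(X)}{9\log(1/\alpha)}\right).
\]
\end{theorem}
\begin{proof}
The first bound is immediate. Search $i$ has at least $\log_{1/\alpha}(N/\rho_i)-2$ marks. By Lemma~\ref{l:marks}, $D(X)/\log(1/\alpha)\le7\tau+2m\le9\tau$.
\end{proof}

\section{Upper Bound}\label{s:upper}

We first describe the RulerList, an abstract skip list that a search changes one tier at a time. We then realize it as a BST in two ways.

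\subsection{RulerList}

Let $K\coloneqq2^{28}$, let $B\ge2^{40}$ be a power of two, and assume $N\ge B$. Put $h\coloneqq\lfloor\log_BN\rfloor$ and $s_j\coloneqq B^j$ for $0\le j<h$. Let $s_h$ be the largest power of two not exceeding $N$.

\paragraph{Invariants.}
The list consists of \emph{tiers} $P_0,\dots,P_h$. A \emph{gap} of a tier is the open interval between two consecutive items.
\begin{enumerate}
\item $\{0,1,\dots,N\}=P_0\supseteq P_1\supseteq\dots\supseteq P_h=\{0,N\}$.
\item For $0<j<h$, each item of $P_j$ has a \emph{phase} in $\mathbb Z_4$ for that tier, which increases by one from each item to the next. The gap following an item of phase $\varphi$ is also said to have phase $\varphi$. Its length is within $s_j/10$ of the \emph{nominal length} $(1000+d_\varphi)s_j$, where
\[
(d_0,d_1,d_2,d_3)\coloneqq(4,-1,2,-5).
\]
\end{enumerate}
For every $j\le h$, the gaps of $P_j$ thus have length between $s_j$ and $1005s_j$. For $j<h$, a gap of $P_{j+1}$ contains at least $16$ gaps of $P_j$ and has length at most $B^2s_j$. The \emph{rank} of a key is the largest $j$ such that $P_j$ contains it.

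\paragraph{Slots and cells.}
For $0\le j<h$, cut $[0,\infty)$ into half-open \emph{$j$-slots} of length $2Ks_j$, and also into half-open \emph{$j$-cells} of length $s_{j+1}/128$. A $j$-cell is a union of $j$-slots, and a $(j+1)$-slot is a union of $j$-cells. We discard the slots and cells that miss $[0,N]$. Every $j$-slot contains between $1$ and $2K$ items of $P_j$.

\begin{lemma}\label{l:fill}\textbf{Filling an interval.}
Let $0<j<h$ and $x\in[0,N]$. Let $u,v\in P_{j-1}$ have prescribed phases for tier $j$, with $v-u\ge Ks_j$. Then $(u,v)$ can be subdivided by items of $P_{j-1}$ in accordance with Invariant~2 for tier $j$. Each item used lies in the first $(j-1)$-slot of a $(j-1)$-cell, and that cell is neither the cell of $x$ nor adjacent to it.
\end{lemma}
\begin{proof}
The phases determine the number of gaps modulo $4$. Take the largest such number for which the nominal lengths sum to at most $v-u$. It exceeds $10^5$, and the shortfall is less than $4000s_j$. Spreading the shortfall evenly lengthens each gap by less than $0.04s_j$ and gives real subdivision points.

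Replace each subdivision point $z$ by an item of $P_{j-1}$ in the first slot of the cell two to its right if $z\ge x$, and two to its left otherwise. Each point moves by less than $3s_j/128$. The total error in a gap is less than $(0.04+\frac6{128})s_j<s_j/10$.
\end{proof}

The initial list is obtained by filling $(0,N)$ for $j=1,\dots,h-1$ in turn, with $x=0$.

\paragraph{Search algorithm.}
Let the searched key $x$ have rank $r$. We perform the following \emph{steps}.
\begin{itemize}
\item $\Clear(j)$, for $j=h-1$ down to $r+1$. Let $u_j$ be the largest item of $P_j$ that is at most $\max(0,x-Ks_j)$. Let $v_j$ be the smallest that is at least $\min(N,x+Ks_j)$. Replace $P_j\cap(u_j,v_j)$ by a filling of $(u_j,v_j)$.
\item $\Lift(j)$, for $j=r+1,r+2,\dots$, as long as $j<h$ and $Ks_j\le\min(x,N-x)$. Replace $P_j\cap(u_j,v_j)$ by $x$, with phase $0$, together with fillings of $(u_j,x)$ and $(x,v_j)$.
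\end{itemize}
Call tier $j\ge1$ \emph{clear} if the $(j-1)$-cell of $x$ and its neighbors contain no item of $P_j\setminus\{0,N\}$. Let $I_h\coloneqq(0,N)$. For $r<j<h$, let $I_j$ be the gap of $P_j$ that contains $x$ just after $\Clear(j)$.

\begin{lemma}\label{l:steps}\textbf{The steps are local.}
Every step preserves the invariants. For $r<j<h$, tier $j$ is clear after $\Clear(j)$, the interval $[u_j,v_j]$ lies within distance less than $2Ks_j$ of $x$, and $(u_j,v_j)\subseteq I_{j+1}$.
\end{lemma}
\begin{proof}
Since $N\ge Ks_j$, we have $v_j-u_j\ge Ks_j$. In $\Lift(j)$, both $x-u_j$ and $v_j-x$ are at least $Ks_j$, and $x\in P_{j-1}$. So the fillings exist, and all new items of $P_j$ belong to $P_{j-1}$.

Each of $u_j,v_j$ is either in $\{0,N\}$ or at distance at least $Ks_j$ from $x$. Lemma~\ref{l:fill} therefore shows that $\Clear(j)$ makes tier $j$ clear. Tier $h$ is always clear, and $\Lift(j+1)$ comes after $\Lift(j)$. So tier $j+1$ is clear during both steps on tier $j$.

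Finally, $u_j$ and $v_j$ are within $(K+1005)s_j<2Ks_j$ of $x$, hence in the $j$-slot of $x$ or a neighboring one. So $(u_j,v_j)\subseteq I_{j+1}$, and no item of $P_{j+1}$ is removed from $P_j$.
\end{proof}

Let $r_i$ be the rank of $x_i$ just before search $i$, and put $H(X)\coloneqq\sum_i(h-r_i)$.

\begin{lemma}\label{l:depth}\textbf{Depth sums.}
$H(X)\le 2m+2N+D(X)/\log B$.
\end{lemma}
\begin{proof}
Suppose that $\prev_i>0$, and let $j<h$ satisfy $2Ks_j\le\rho_i$. Then $Ks_j\le\min(x_i,N-x_i)$, so $x_i\in P_j$ after search $\prev_i$. A search removes from $P_j$ only items at distance less than $2Ks_j$ from its key. Hence $r_i\ge j$. It follows that either $r_i=h-1$ or $\rho_i<2KB^{r_i+1}\le B^{r_i+2}$. Since $N\ge B^h$, in both cases $h-r_i\le2+\log_B(N/\rho_i)$.

For a first search, use $h\le\log_B(N/\rho_i)+\log\rho_i$. The keys of the first searches with $\rho_i\ge2^k$ are at distance at least $2^k$ from each other and from $0$, so there are at most $N/2^k$ of them. The sum of $\log\rho_i$ over all first searches is thus at most $\sum_{k\ge0}N/2^k=2N$.
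\end{proof}

Call a BST on $[n]$ \emph{layered} if no child has larger rank than its parent. In such a tree, $P_j\cap[n]$ is a top set, and each gap of $P_j$ is the interval of a subtree. We refer to that subtree by its gap.

\subsection{RulerTree}

A \emph{row} is a sequence of consecutive gaps of one tier $j<h$. We call these gaps its \emph{atoms}. A \emph{tree over the row} is a binary tree whose leaves are the atoms in order, each weighted by its length. Atoms of tier $0$ have equal weights. In any other row the weights differ by a factor of less than $1.01$, and we measure them in units of $s_j$.

\begin{lemma}\label{l:third}\textbf{Balance one third.}
Every row of $k\ge16$ atoms has a $BB[\frac13]$-tree over it.
\end{lemma}
\begin{proof}
In tier $0$, repeated halving works. In the other tiers, call $k$ \emph{good} if every row of $k$ atoms has such a tree. If $p\le q\le1.8p$ and both are good, then $p+q$ is good, because $1.8\cdot1.01<2$. So $1$, $2$ and $4$ are good.

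A row of three atoms starting in phase $0$ or $1$ can be split after its first atom, since
\[
2\cdot1003.9>999.1+1002.1\qquad\text{and}\qquad2\cdot998.9>1002.1+995.1 .
\]
In a row of five atoms, either the first three or the last three start in phase $0$ or $1$. Splitting these from the other two shows that $5$ is good.

Hence $8=4+4$, $9=4+5$, $10=5+5$, $13=5+8$ and $14=5+9$ are good. Sums of two of these five numbers give $16,\dots,24$ and $26,27,28$. Next, $25=9+16$, $29=13+16$, $30=14+16$ and $31=14+17$. For $k\ge32$, halve and use induction.
\end{proof}

\begin{lemma}\label{l:connect}\textbf{Balanced rotations connect all trees.}
Let $\alpha\le\frac14$. Any two $BB[\alpha]$-trees over the same row are joined by a sequence of single rotations that passes only through $BB[\alpha]$-trees.
\end{lemma}
\begin{proof}
Every row has a $BB[\frac14]$-tree, by repeated halving. We induct on the number $k$ of atoms, the cases $k\le2$ being trivial. Call $p$ \emph{admissible} if the first $p$ atoms and the last $k-p$ atoms each carry at least an $\alpha$ fraction of the weight. By induction, all $BB[\alpha]$-trees whose root splits the row at $p$ are connected to one another. It remains to connect the admissible positions.

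Two admissible positions cut the row into parts $L,M,R$. Call them \emph{linked} if $M$ weighs at least a third as much as each of $L$ and $R$. Put any $BB[\alpha]$-trees on the three parts. For linked positions, $((L,M),R)$ and $(L,(M,R))$ are then both $BB[\alpha]$-trees, and they differ by one rotation. As $2.9\cdot1.01<3$, two admissible positions are linked whenever
\begin{equation}\label{e:link}
\text{each of $L$ and $R$ has at most $2.9$ times as many atoms as $M$.}
\end{equation}

Put $a\coloneqq\lceil k/3.9\rceil\le k/2$. Both $a$ and $k-a$ are admissible. Call the position $k/2$ \emph{exceptional} if $k\in\{6,8,12\}$, and call all other positions \emph{ordinary}.

\emph{Ordinary positions.} We claim that every ordinary admissible $p\ge k/2$ with $p\ne a$ is linked to $a$. The parts have $(a,p-a,k-p)$ atoms, so~\eqref{e:link} only becomes easier as $p$ grows. For $k\ge15$,
\[
2.9(p-a)>2.9\left(\tfrac k2-\tfrac k{3.9}-1\right)\ge\tfrac k2\ge\max(a,k-p).
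\]
For $k=3,\dots,14$, the smallest ordinary $p$ with $p\ge k/2$ and $p>a$ gives, respectively,
\begin{gather*}
(1,1,1),\ (2,1,1),\ (2,1,2),\ (2,2,2),\ (2,2,3),\ (3,2,3),\\
(3,2,4),\ (3,2,5),\ (3,3,5),\ (4,3,5),\ (4,3,6),\ (4,3,7).
\end{gather*}
All of these satisfy~\eqref{e:link}, which proves the claim. Symmetrically, every ordinary admissible $p\le k/2$ equals $k-a$ or is linked to it. Since $k-a$ is ordinary, all ordinary admissible positions are connected.

\emph{Exceptional positions.} Call $q\le3$ consecutive atoms \emph{heavy} if their values $d_\varphi$ have positive sum. In tier $0$, call every such group heavy. A heavy group carries at least a quarter of the weight of any $4q$ consecutive atoms containing it. This is clear in tier $0$. Otherwise the group weighs at least $1000q+1-0.1q$, and the $4q$ atoms weigh at most $4000q+0.4q$, because the $d_\varphi$ sum to zero. Note also that cyclically adjacent $d_\varphi$ have opposite signs and nonzero sum. Each case below has two mirror-image alternatives, and we treat the first.
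\begin{itemize}
\item $k=6$. Atom $3$ or atom $4$ is heavy. If atom $3$ is, it weighs at least a third as much as atoms $4,5,6$ together. So position $3$ is linked to the admissible position $2$.
\item $k=8$. Atoms $7,8$ have the phases of atoms $3,4$, so $\{1,2\}$ or $\{7,8\}$ is heavy. If $\{1,2\}$ is, then position $2$ is admissible, and it is linked to $4$ by~\eqref{e:link}.
\item $k=12$. The sums for $\{1,2,3\}$ and $\{10,11,12\}$ are the negatives of the values of atoms $4$ and $5$, so one of these groups is heavy. If $\{1,2,3\}$ is, then position $3$ is admissible, and it is linked to $6$ by~\eqref{e:link}.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{t:ruler}\textbf{RulerTree.}
For every $n$ there is an online $BB[\frac14]$-algorithm that has a $BB[\frac13]$-tree initially and after every search, and that serves every $X$ at cost $O(D(X)+n)$.
\end{theorem}
\begin{proof}
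Take $B=2^{40}$. If $N<B$, use a static $BB[\frac13]$-tree and note that $D(X)\ge m$. Otherwise run the RulerList, and keep a tree that is layered and $BB[\frac13]$ between steps. The initial tree is obtained by applying Lemma~\ref{l:third} inside every gap of $P_1,\dots,P_h$.

Consider a step on tier $j$. By Lemma~\ref{l:steps}, it changes $P_j$ only inside $I_{j+1}$. The gaps of $P_{j-1}$ in $I_{j+1}$ form a row of at most $B^3$ atoms, and the top of the subtree $I_{j+1}$ is a $BB[\frac13]$-tree over this row. Build a second $BB[\frac13]$-tree over the same row as follows. Apply Lemma~\ref{l:third} to the row of new gaps of $P_j$ in $I_{j+1}$, and then to the gaps of $P_{j-1}$ inside each of those.

Lemma~\ref{l:connect} turns the first tree into the second through $BB[\frac14]$-trees. No other node changes its balance, and the result is layered. The number of trees over the row is bounded by an absolute constant, so a shortest such transformation costs $O(1)$, starting and ending at the root of $I_{j+1}$.

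The pointer visits the roots of $I_h,\dots,I_{r+1}$ while clearing, touches $x$, and returns through these roots while lifting. Each of these moves passes only keys of a single rank within one gap, and so costs $O(1)$. The total cost is $O(H(X))$, which is $O(D(X)+n)$ by Lemma~\ref{l:depth}.
\end{proof}

\subsection{SlotTree}

Now let $\alpha\le2^{-120}$, let $B$ be the largest power of two with $B^3\le1/\alpha$, and assume $N\ge B$. Balance is now easy to keep, but the cost of a step must no longer depend on $B$.

Let $\alg$ be any unrestricted BST algorithm. At a constant-factor cost, we may assume that it leaves each requested key at the root: rotate that key up at the end, and undo these rotations when the next request begins.

\paragraph{The tree.}
The first and last $j$-slots of a $j$-cell $C$ are \emph{outer}, and the others are \emph{inner}. The inner slots, of which there are fewer than $B^2$, are the keys of a private copy of $\alg$ with current tree $S_C$. The \emph{index} of an outer slot is $0$. The index of an inner slot is one plus its depth in $S_C$. A slot is \emph{exposed} if it is outer or is the root of $S_C$.

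We order the keys by priority. Larger rank comes first. Among keys of rank $j$, smaller index of the $j$-slot comes first. Remaining ties go to the smaller key. Between steps, the SlotTree is the unique BST that is heap-ordered by priority, that is, the treap. It is layered.

\paragraph{Search algorithm.}
Let $x$ have rank $r$. For $j=h-1$ down to $r$, perform a new step $\Serve(j)$, followed by $\Clear(j)$ if $j>r$. Then touch $x$ and perform the lifts.

To define $\Serve(j)$, let $\sigma$ be the $j$-slot and $C$ the $j$-cell of $x$, and write $\sigma\pm1$ for the neighboring slots. The step sends to the copy of $\alg$ in $C$ those of $\sigma-1,\sigma+1,\sigma$, in this order, that are inner slots of $C$. Let $t_j$ be the cost that the copy incurs.

For the rest of the search, call a $j$-slot \emph{active} if it was exposed before $\Serve(j)$ or was touched by the copy during it. The following properties are immediate from the definitions and (F1).
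\begin{itemize}
\item The active inner slots of each cell $C'$ form a top set of $S_{C'}$, before and after $\Serve(j)$.
\item After $\Serve(j)$, the slot $\sigma$ is exposed.
\item The slots $\sigma$ and $\sigma\pm1$ are active, as each is requested or outer. By Lemma~\ref{l:steps}, they cover $[u_j,v_j]$.
\item Only $O(1+t_j)$ active slots meet $I_{j+1}$, because $I_{j+1}$ meets $O(1)$ $j$-cells.
\end{itemize}

\begin{lemma}\label{l:exposed}\textbf{Higher items are exposed.}
Between steps, every item of $P_{j+1}$ lies in an exposed $j$-slot, for all $0\le j<h$.
\end{lemma}
\begin{proof}
The items $0$ and $N$, and all items supplied by Lemma~\ref{l:fill}, lie in outer slots. The only other item inserted into $P_{j+1}$ is the searched key, whose slot was exposed by $\Serve(j)$. A $j$-slot can stop being exposed only during $\Serve(j)$, and only if it is an inner slot of the cell of $x$. At that time tier $j+1$ is clear, so such a slot contains no item of $P_{j+1}$.
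\end{proof}

\begin{lemma}\label{l:anc}\textbf{Ancestors of equal rank.}
Between steps, let $z$ be an ancestor of $y$, both of rank $j$. If the $j$-slot of $y$ is exposed, so is that of $z$. The same holds with ``active'' in place of ``exposed.''
\end{lemma}
\begin{proof}
The key $z$ has the highest priority in the closed range from $y$ to $z$. Every $j$-slot meeting this range contains an item of $P_j$ within the range, and that item must have rank exactly $j$. So the slot of $z$ has the least index among these slots. If it is outer, we are done. Otherwise all these slots are inner, and hence lie in one cell $C$. The shallowest node in a range of $S_C$ is an ancestor of all the others. So the slot of $z$ is the slot of $y$ or an ancestor of it in $S_C$.
\end{proof}

\begin{lemma}\label{l:sim}\textbf{Simulation by rotations.}
A search can be executed at cost $O\bigl(\sum_{j=r}^{h-1}(1+t_j)\bigr)$, with a $BB[\alpha]$-tree at all times.
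\end{lemma}
\begin{proof}
A step with parameter $j$ changes only the subtree $I\coloneqq I_{j+1}$. For $\Serve(j)$, this is because tier $j+1$ is clear. For each step we give a set $Q$ of size $O(1+t_j)$ to which (F2) applies within $I$.

\emph{Serving.} Let $Q$ consist of the rank-$j$ keys of $I$ in active slots. By Lemma~\ref{l:anc}, it is a top set of $I$ before and after the step. Consider one of the intervals into which $Q$ cuts $I$. Every slot contains an item of $P_j$, so the rank-$j$ keys of this interval lie in a run of consecutive inactive slots. Such a run lies in one subtree hanging from the active slots of some $S_C$. By (F1), its indices all change by the same amount. So the priority order within the interval is unchanged, and so is its subtree.

\emph{Clearing and lifting.} Let $Q_1$ consist of the keys of $I$ that belong to the old or the new $P_j$ and lie in active $j$-slots. Let $Q_2$ consist of the items of $P_{j-1}\cap(u_j,v_j)$ in exposed $(j-1)$-slots. Then $|Q_1|=O(1+t_j)$. Also $|Q_2|=O(1)$, since $(u_j,v_j)$ meets $O(1)$ $(j-1)$-cells. Put $Q\coloneqq Q_1\cup Q_2$.

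Priorities change only for keys that enter or leave $P_j$. These keys lie in $(u_j,v_j)$, so they are in $Q_1$, and by Lemma~\ref{l:exposed} they are also in $Q_2$. It thus suffices to show that $Q$ is a top set of $I$ both before and after the step. Let $y\in Q$, in either tree.
\begin{itemize}
\item If $y$ has rank $j$, its $j$-slot is active. Its ancestors in $I$ have rank $j$, and they lie in $Q_1$ by Lemma~\ref{l:anc}.
\item If $y$ has rank $j-1$, then $y\in Q_2$. Its ancestors of rank $j-1$ lie in the same gap of $P_j$, which is contained in $(u_j,v_j)$. They are in $Q_2$ by Lemma~\ref{l:anc}. The next ancestor in $I$, if there is one, is an endpoint of that gap. It lies in $[u_j,v_j]$, hence in $Q_1$, and the first case applies to it.
\end{itemize}

\emph{Pointer movement.} Each step starts and ends at the root of $I_{j+1}$. After $\Clear(j)$, the parent of the root of $I_j$ is an endpoint of $I_j$ and belongs to $Q_1$. So the descent to $I_j$ costs $O(1+t_j)$. This path is unchanged when the pointer climbs back for $\Lift(j)$. The key $x$ belongs to the set $Q$ of $\Serve(r)$, so touching it costs $O(1+t_r)$.

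\emph{Balance.} In a layered tree, a node of rank $j$ weighs at most $B^2s_j$, and its child subtrees weigh at least $s_j$. During a step, only nodes of $Q$ change their balance. Each weighs at most the length of $I$, which is at most $B^2s_j$. The endpoints of its child subtrees lie in $P_j$ when serving and in $P_{j-1}$ otherwise, so these subtrees weigh at least $s_j/B$. Every ratio is therefore at least $B^{-3}\ge\alpha$.
\end{proof}

\paragraph{The cost of the copies.}
Let $Z_C$ be the sequence of all requests sent to cell $C$. It is determined by the RulerList and does not depend on $\alg$.

Call $Y\subseteq\mathbb Z^2$ \emph{satisfied} if any two of its points are joined by a \emph{staircase}. This is a sequence of points of $Y$, monotone in both coordinates, in which consecutive points share a coordinate. For finite sets this is the familiar equivalent form of arboral satisfaction. Demaine et al.~\cite{DHIKP09} proved that, for any sequence $Z=\langle z_1,z_2,\dots\rangle$, the least size of a satisfied set containing all the points $(z_i,i)$ is $\Theta(\OPT_0(Z))$. We call the second coordinate \emph{time}.

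\begin{lemma}\label{l:sat}\textbf{Operations on satisfied sets.}
A satisfied set remains satisfied under each of the following:
\begin{enumerate}[label=(\alph*)]
\item restricting the first coordinate to an interval;
\item applying a nondecreasing map to one coordinate;
\item deleting a point that is the only one at its time;
\item thickening, that is, adding the translates by $\pm1$ in one coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are immediate. In (c), a staircase between two other points can only pass vertically through the deleted point, so that point can be skipped.

For (d), suppose we thicken the first coordinate. Let $(p,t)$ and $(q,t')$ with $p\le q$ come from the original points $(a,t)$ and $(b,t')$. If $a>b$, then $b\le p\le b+1$, so $(p,t')$ is in the thickened set and joins the two points. If $a\le b$, take a staircase from $(a,t)$ to $(b,t')$, and move each first coordinate to the nearest point of $[p,q]$. No point moves by more than one. Now prepend $(p,t)$ and append $(q,t')$.
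\end{proof}

The counting in the next proof is that of the decomposition theorem in~\cite{CCS20}. Thickening accounts for our extra requests.

\begin{lemma}\label{l:sum}\textbf{Summing over cells.}
$\sum_C\OPT_0(Z_C)=O(\OPT_0(X)+H(X))$, where the sum is over the $j$-cells for all $j$.
\end{lemma}
\begin{proof}
Let $Y$ be a smallest satisfied set for $X$. By (a), we may assume its first coordinates lie in $[n]$. For a $j$-cell $C$, restrict $Y$ to $C$ and map every key to its $j$-slot. This gives a satisfied set $Y_C$. Let $y_C(i)$ be its number of points at time $i$.

Fix $i$, and suppose the points of $Y$ at time $i$ meet $a_j$ of the $j$-slots and $b_j$ of the $j$-cells. Every $(j+1)$-slot is a union of $j$-cells, so $b_j\ge a_{j+1}$. Hence
\[
\sum_C\max(y_C(i)-1,0)=\sum_{j=0}^{h-1}(a_j-b_j)\le a_0 .
\]
Summing over $i$ shows that the values $y_C(i)$ that are at least $2$ add up to at most $2|Y|$.

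Delete from $Y_C$ each point that is alone at its time $i$, unless search $i$ performs $\Serve$ in $C$. There are $H(X)$ calls to $\Serve$, so the remaining sets have total size at most $2|Y|+H(X)$.

Next, thicken each set in the first coordinate and restrict it to the inner slots. Then multiply the times by three and thicken in time. The size grows by a factor of at most nine. Each slot requested in $C$ during search $i$ is now present at all of the times $3i-1,3i,3i+1$. So the requests of $Z_C$ appear in order at distinct times. If $Z_C$ is nonempty, a nondecreasing map of time now gives a satisfied set for $Z_C$. Every operation used is covered by Lemma~\ref{l:sat}, and the theorem of~\cite{DHIKP09} completes the proof.
\end{proof}

\begin{theorem}\label{t:slot}\textbf{Balancing any algorithm.}
Let $0<\alpha\le\frac14$ and $c\ge1$. Suppose that an unrestricted algorithm $\alg$ is $c$-competitive on $k$ keys for every $k\le\frac1\alpha-1$. Then for every $n$ there is a $BB[\alpha]$-algorithm, online if $\alg$ is, with cost
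\[
O\left(c\left(\OPT_0(X)+\frac{D(X)}{\log(1/\alpha)}+n\right)\right).
\]
\end{theorem}
\begin{proof}
If $\alpha>2^{-120}$, use Theorem~\ref{t:ruler}. Otherwise choose $B$ as above. If $N<B$, every BST is a $BB[\alpha]$-tree, and we run $\alg$ itself.

In the remaining case use the SlotTree. By Lemma~\ref{l:sim}, it costs $O(H(X))$ plus a constant times the cost of all the copies. There are $O(n)$ slots in total, so by Lemma~\ref{l:sum} the copies cost $O(c(\OPT_0(X)+H(X)+n))$. Now apply Lemma~\ref{l:depth}, using $m\le\OPT_0(X)$ and $\log B\ge\frac14\log\frac1\alpha$.
\end{proof}

\begin{theorem}\label{t:main}\textbf{Main theorem.}
For every $n$ and every $0<\alpha\le\frac14$, possibly depending on $n$:
\begin{enumerate}[label=(\roman*)]
\item equation~\eqref{e:opt} holds for every sequence of length $m\ge n$;
\item there is an online $BB[\alpha]$-algorithm that is $O(\log\log\frac1\alpha)$-competitive, even against relaxed offline $BB[\alpha]$-algorithms.
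\end{enumerate}
In the class of relaxed algorithms, both statements hold for every $0<\alpha\le\frac13$.
\end{theorem}
\begin{proof}
For (i), apply Theorem~\ref{t:slot} with $\alg$ the offline optimum. This is legitimate because $X$ alone determines each $Z_C$. The additive $n$ is at most $m\le\OPT_0(X)$. For (ii), take $\alg$ to be the Tango tree~\cite{DHIP07}. In both cases Theorem~\ref{t:lb} supplies the lower bound. For relaxed algorithms with $\frac14<\alpha\le\frac13$, use Theorems~\ref{t:ruler} and~\ref{t:lb}.
\end{proof}

\begin{cor}\textbf{Equivalence with dynamic optimality.}
For $\alpha\le\frac14$, the best ratio that online $BB[\alpha]$-algorithms achieve for all $n$ is within a constant factor of the best ratio that unrestricted online algorithms achieve for all $n\le\frac1\alpha-1$. In particular, it is bounded independently of $\alpha$ if and only if an $O(1)$-competitive unrestricted online BST exists in this model.
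\end{cor}
\begin{proof}
One direction follows from Theorems~\ref{t:slot} and~\ref{t:lb}. For the other, the two classes of algorithms coincide when $N\le1/\alpha$.
\end{proof}

\section{Limits on the Balance Parameter}\label{s:limits}

We first note that the choice of initial tree matters precisely when $\alpha>\frac14$.

\begin{theorem}\textbf{Arbitrary initial trees.}
For $\alpha\le\frac14$, the online algorithm of Theorem~\ref{t:main} can start from any $BB[\alpha]$-tree, at a one-time extra cost bounded by a function of $n$. For $\frac14<\alpha\le\frac13$ and infinitely many $n$, there is an initial tree from which every $BB[\alpha]$-algorithm costs $\Omega(\log n)\cdot\OPT_\alpha(X)$ on some arbitrarily long sequences $X$.
\end{theorem}
\begin{proof}
The first claim is Lemma~\ref{l:connect} for a row of $N$ unit atoms. For the second, start from a perfect tree. Any rotation creates a node whose child weights are in ratio $1:3$, so the tree can never change. Search $m$ times for a leaf $x\in[N/3,2N/3]$. This costs $\Omega(m\log n)$, whereas a $BB[\frac13]$-tree with root $x$ pays $m$.
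\end{proof}

Now let $\alpha^*<\alpha\le\frac13$ and $\beta\coloneqq1-\alpha$, so that $\beta^3<\alpha$ and $\beta^2<\frac12$. We show that no initial tree helps.

A \emph{class} is a maximal set of $BB[\alpha]$-trees on one interval that are connected by rotations through $BB[\alpha]$-trees. The \emph{state} of a nonempty tree consists of its root and the classes of its two child subtrees. Trees with the same state lie in the same class, and only a rotation at the root can change the state.

\begin{lemma}\label{l:rigid}\textbf{Rigidity.}
Every class has at most two states. If it has two, then after the interval is scaled to $(0,1)$, one of their roots is at most $\beta^2$ and the other is at least $1-\beta^2$.
\end{lemma}
\begin{proof}
Consider a rotation between $BB[\alpha]$-trees with roots $y<z$. In the tree rooted at $z$, the key $y$ is the left child, so $y\le\beta z\le\beta^2<\frac12$. Symmetrically, $z\ge1-\beta^2>\frac12$. The tree rooted at $y$ gives $y\ge\alpha$, and so
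\[
y/z\ge\alpha/\beta>\beta^2 .
\]

We induct on the weight. It suffices to show that rotations at the root lead from each state to at most one other state. By symmetry, consider a state $(z,\mathcal L,\mathcal R)$ with $z\ge\frac12$. Only the left child $y$ can be rotated up, and its scaled position in the left subtree must exceed $\beta^2$. By induction, at most one state $(y,\mathcal U,\mathcal V)$ of $\mathcal L$ has such a root. After the rotation, the root is $y$, the left class is $\mathcal U$, and the right class is the one containing the state $(z,\mathcal V,\mathcal R)$. So the new state is determined.
\end{proof}

\begin{theorem}\textbf{Dynamic optimality fails above $\alpha^*$.}
For $\alpha^*<\alpha\le\frac13$, every online $BB[\alpha]$-algorithm has competitive ratio $\Omega(\log n)$.
\end{theorem}
\begin{proof}
Let $f(d)$ be the largest number of keys that occur at depth $d$ among the trees of one class. Lemma~\ref{l:rigid} gives $f(0)\le2$. It also gives $f(d)\le4f(d-1)$, since there are at most two states, each with two child classes. So fewer than $4^{d+1}$ keys ever occur at depth at most $d$.

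The algorithm never leaves the class of its initial tree. Taking $d=\lfloor\frac14\log n\rfloor$ shows that all but $4\sqrt n$ keys always have depth greater than $d$. For large $n$, one such key $x$ lies in $[N/3,2N/3]$. Searching for $x$ a total of $m\ge n$ times costs the algorithm $\Omega(m\log n)$, while $\OPT_\alpha=m$.
\end{proof}

\end{document}
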